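\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{const}[theorem]{Construction}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{result}[theorem]{Result}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}

\title{The Erd\H{o}s--Purdy grid covering problem\\ and its extensible version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Purdy asked how few points of the $n\times n$ grid can be chosen so that the lines through pairs of them cover the whole grid. In 1991 Alon showed that, in dimension $d$, the answer lies between constant multiples of $n^{\theta}$ and $n^{\theta}\log n$, where $\theta=d(d-1)/(2d-1)$. We remove the logarithm in every dimension. In particular, the answer in the plane is $\Theta(n^{2/3})$. Moreover, one infinite set attains the optimal order in all the cubes $[1,n]^d$ at once. We also show that the planar answer becomes $\Theta(n^{2/3}r^{4/3})$ when each covering line must contain $r$ chosen points.
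\end{abstract}

\section{Introduction}

A \emph{secant} of a point set $A$ is a line containing at least two points of $A$, and $A$ \emph{covers} a point if that point lies on a secant. For $n\ge2$, let $t(n,d)$ be the smallest size of a subset of the grid $[n]^d=\{1,\dots,n\}^d$ that covers every point of the grid. The problem of estimating $t(n,2)$ goes back to Erd\H{o}s and Purdy, who showed that $t(n,2)=\Omega(n^{2/3})$ and asked whether $t(n,2)=o(n)$. It is Problem~798 in the list \cite{Bloom}; for background on covering lattice points, see \cite[Chapter 10]{BMP}.

Alon answered the question about $o(n)$, and found the right exponent in every dimension. Throughout the paper we write
\[
\theta=\frac{d(d-1)}{2d-1}.
\]

\begin{theorem}[Alon \cite{Alon}]\label{thm:alon}
For every $d\ge2$ there are constants $c_1,c_2>0$ such that $c_1n^{\theta}\le t(n,d)\le c_2n^{\theta}\log n$ for all $n\ge2$.
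\end{theorem}

The planar problem was taken up again by Aichholzer, Eppstein, and Hainzl \cite{AEH}, under the name of \emph{geometric dominating sets}. They proved a lower bound of order $n^{2/3}$ and constructed such sets of size $2\lceil n/2\rceil$. As far as we know, the gap in Theorem~\ref{thm:alon} has not been narrowed for any $d$, which leaves the following question.

\begin{question}\label{que:main}
What is the order of magnitude of $t(n,d)$? Is the logarithmic factor necessary?
\end{question}

We show that the lower bound gives the true order. Our approach has a parallel in the work of Nagy, Nagy, and Woodroofe \cite{NNW} on the \emph{extensible} No-Three-In-Line problem, which asks for one infinite set in general position that is large in every square $[n]^2$. (See \cite{Ghosal} for later progress on that problem.) Their difficulty is that a construction modulo a prime is useful only at a scale tied to that prime. They overcome it by giving each dyadic scale its own box and its own prime, and by making the remaining choices through averaging. We also use dyadic boxes with their own primes, and our answer to Question~\ref{que:main} is extensible in their sense.

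\begin{theorem}\label{thm:main}
For every $d\ge2$ there are a set $S\subseteq\nn^d$ and a constant $C$ such that, for all $n\ge2$, the set $S\cap[n]^d$ covers $[n]^d$ and
\[
\left|S\cap[n]^d\right|\le Cn^{\theta}.
\]
Consequently $t(n,d)=\Theta(n^{\theta})$, and in particular $t(n,2)=\Theta(n^{2/3})$.
\end{theorem}

Here is an outline of the construction. The role played in \cite{NNW} by the modular parabola is played here by the lattice $p\zz^d$, for a prime $p$. Every nonzero residue class modulo $p$ has a nonzero multiple represented by a vector $v$ of length $O(p^{(d-1)/d})$. The line in direction $v$ through a point of that class meets $p\zz^d$ at intervals of length $O(p^{(2d-1)/d})$. Taking $p$ of order $n^{d/(2d-1)}$, we find that $O(n^{\theta})$ lattice points cover everything well inside the cube.

Finding a short direction by Diophantine approximation is an idea already present in \cite{Alon}. The advantage of working modulo $p$ is that there are no exceptional points. If $v$ happens to be unusually short, then the line simply meets $p\zz^d$ more often.

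Near the edges of the cube, however, the line may leave the cube before it has met $p\zz^d$ twice. For an extensible set, we must in fact stay inside the smallest cube containing the point to be covered. We therefore cut space into dyadic cells, which become thinner as they approach the places where this difficulty arises, and we give each cell its own prime. The costs of the cells form a product of geometric series. Some cells are too slender for this argument, and in those we use a random subset of a finer lattice.

The same method gives a sharp result with a second parameter. For $2\le r\le n$, let $t_r(n)$ be the smallest size of a set $A\subseteq[n]^2$ such that every point of $[n]^2$ lies on a line containing at least $r$ points of $A$. Thus $t_2(n)=t(n,2)$.

\begin{theorem}\label{thm:rich}
We have $t_r(n)=\Theta(n^{2/3}r^{4/3})$, uniformly for $2\le r\le n$.
\end{theorem}

Our sets contain many collinear triples, so we make no claim about the variant in \cite{AEH} where the covering set must be in general position.

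Section~2 collects notation and standard tools, and introduces the basic building block. Theorem~\ref{thm:main} is proved in Section~3. In Section~4 we prove Theorem~\ref{thm:rich} and state a conjecture for higher dimensions. That section does not depend on Section~3, and its case $r=2$ is a short proof that $t(n,2)=\Theta(n^{2/3})$.

\section{Preliminaries}

\begin{nota}
We write $\nn=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The \emph{level} of $y\in\zz^d$ is $\sigma(y)=y_1+\dots+y_d$. The \emph{height} of a line through two lattice points is the largest absolute value of a coordinate of its primitive direction vector. Implied constants depend only on $d$, unless stated otherwise.
\end{nota}

We need four classical results. The first three can be found in \cite{HW}.

\begin{result}[Bertrand's postulate]\label{res:bertrand}
For every real $x\ge2$ there is a prime in $(x/2,x]$.
\end{result}

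\begin{result}[Minkowski]\label{res:mink}
Let $\Lambda$ be a sublattice of $\zz^d$ of index $m$. Every convex set that is symmetric about the origin and has volume greater than $2^dm$ contains a nonzero point of $\Lambda$.
\end{result}

\begin{result}\label{res:divisor}
For every $\varepsilon>0$, the number $\tau(m)$ of positive divisors of $m$ is $O_\varepsilon(m^{\varepsilon})$.
\end{result}

\begin{result}[Szemer\'edi, Trotter \cite{ST}]\label{res:st}
There is an absolute constant $K$ such that, for any $t$ points in the plane and any $r\ge2$, at most $K(t^2/r^3+t/r)$ lines contain $r$ or more of the points.
\end{result}

Our building block is the following.

\begin{const}[The lattice gadget]\label{const:gadget}
For a positive integer $g$ and a box $B$, let $G(g,B)=g\zz^d\cap B$. If $B$ has side lengths $\ell_1,\dots,\ell_d$, then $|G(g,B)|\le\prod_i(\ell_i/g+1)$.
\end{const}

The covering property of the gadget comes from a form of Thue's lemma.

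\begin{claim}\label{claim:thue}
Let $p$ be a prime and let $y\in\zz^d\setminus p\zz^d$. Suppose that $0<b_1,\dots,b_d\le p$ and $b_1\cdots b_d>p^{d-1}$. Then there are a nonzero $v\in\zz^d$ and an $s\in[p-1]$ such that
\[
|v_i|<b_i\ \text{ for all } i,\qquad\text{and}\qquad y+sv\in p\zz^d.
\]
The same conclusions hold with $(p-s,-v)$ in place of $(s,v)$.
\end{claim}

\begin{proof}
The lattice $\Lambda=\zz y+p\zz^d$ has index $p^{d-1}$ in $\zz^d$. The box $\prod_i(-b_i,b_i)$ has volume greater than $2^dp^{d-1}$, so it contains a nonzero $v\in\Lambda$. Write $v\equiv\lambda y\pmod p$. Since $|v_i|<p$ for all $i$, we have $v\notin p\zz^d$, and so $\lambda\not\equiv0\pmod p$. Take $s\equiv-\lambda^{-1}\pmod p$. For the last statement, note that $y+(p-s)(-v)=(y+sv)-pv$.
\end{proof}

For completeness, we include a proof of the known lower bound \cite{Alon}.

\begin{claim}\label{claim:lower}
A line of height $h$ through two points of $[n]^d$ contains at most $2n/h$ points of $[n]^d$. Moreover, $t(n,d)=\Omega(n^\theta)$.
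\end{claim}

\begin{proof}
Such a line has $h\le n-1$, and it contains at most $1+(n-1)/h\le2n/h$ grid points.

Now let $A\subseteq[n]^d$ be a set of $t$ points covering $[n]^d$, and fix $z\in A$. At most $(3h)^d$ lines of height at most $h$ pass through $z$. So if the secants through $z$ are listed by increasing height, the $j$th has height at least $j^{1/d}/3$. There are fewer than $t$ of them, and together they contain at most
\[
6n\sum_{j\le t}j^{-1/d}\le12\,n\,t^{1-1/d}
\]
grid points. Summing over $z$ gives $n^d\le12\,n\,t^{2-1/d}$, as required.
\end{proof}

\section{Proof of the main result}

\subsection{Construction}

It is convenient to sort the coordinates of a point of $\nn^d$ and to record the gaps between them. To this end, define
\[
\Phi(y)=(1+y_1+y_2+\dots+y_d,\ \ 1+y_2+\dots+y_d,\ \ \dots,\ \ 1+y_d).
\]
This affine map is a bijection from the orthant $\zz_{\ge0}^d$ onto the set of $x\in\nn^d$ with $x_1\ge\dots\ge x_d$. The largest coordinate of $\Phi(y)$ is $1+\sigma(y)$.

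Accordingly, we call two distinct points $z,z'\in\zz_{\ge0}^d$ a \emph{descending pair} for $y$ if the line through them contains $y$, and $\sigma(z),\sigma(z')\le\sigma(y)$. A set \emph{serves} $y$ if it contains either $y$ itself or a descending pair for $y$. We will build a small set that serves every point of the orthant.

\begin{const}[Main construction]\label{const:main}
Let $a=(a_1,\dots,a_d)$ range over all $d$-tuples with entries in $\{1,2,4,8,\dots\}$. Write
\[
V=a_1\cdots a_d,\qquad L=\max_i a_i,\qquad w=\min_i a_i .
\]
\begin{enumerate}
\item Define the \emph{cell} $C_a$ and the surrounding box $B_a$ by
\[
C_a=\{y\in\zz^d:\ a_i\le y_i+1<2a_i\text{ for all }i\},\qquad
B_a=\prod_{i=1}^d\big[\lfloor a_i/2\rfloor,\,3a_i\big).
\]
The cells partition $\zz_{\ge0}^d$. We have $|C_a|=V$ and $C_a\subseteq B_a$.

\item Call the cell \emph{small} if $L<10^{2d}$. In this case put $T_a=C_a$.

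\item Call the cell \emph{bulky} if it is not small and $V\ge5^dL^{d-1/2}$. In this case let $P=(V/5^d)^{1/(2d-1)}$, and note that $P\ge\sqrt L\ge2$. Choose a prime $p\in(P/2,P]$, and put $T_a=G(p,B_a)$.

\item Call the remaining cells \emph{slender}. For these, let $T_a\subseteq B_a$ be the set provided by Lemma~\ref{lem:slender} below.

\item Put $T=\bigcup_aT_a$. The set $S$ consists of all points obtained from points of $\Phi(T)$ by permuting coordinates.
\end{enumerate}
\end{const}

\subsection{Bounding lemmas}

We keep the notation of Construction~\ref{const:main}. The first lemma turns a short direction into a descending pair that stays in $B_a$.

\begin{lemma}\label{lem:steer}
Let $y\in C_a$, let $g$ be a positive integer, and let $s\in[g]$. Suppose that $v\in\zz^d$ is nonzero and satisfies
\[
|v_i|<\frac{a_i}{4g}\ \text{ for all }i,\qquad \sigma(v)\le0,\qquad y+sv\in g\zz^d.
\]
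Then $y+sv$ and $y+(s+g)v$ belong to $G(g,B_a)$ and form a descending pair for $y$.
\end{lemma}

\begin{proof}
The two points are distinct, lie in $g\zz^d$, and are collinear with $y$. Their levels are at most $\sigma(y)$, because $\sigma(v)\le0$.

Each of them has the form $y+u$, where $u\in\zz^d$ and $|u_i|\le2g|v_i|<a_i/2$. If $a_i=1$, then $y_i=u_i=0$. If $a_i\ge2$, then $|u_i|\le a_i/2-1$, while $a_i-1\le y_i<2a_i$. Hence $a_i/2\le y_i+u_i<3a_i$. So both points lie in $B_a$, and in particular in the orthant.
\end{proof}

\begin{lemma}\label{lem:bulky}
If $C_a$ is bulky, then $T_a$ serves every point of $C_a$, and $|T_a|=O(V^{\theta/d})$.
\end{lemma}

\begin{proof}
Put $b_i=a_i/(4p)$. Since $4p^2>P^2\ge L$, we have $b_i\le p$ for all $i$. Since $V=5^dP^{2d-1}>4^dp^{2d-1}$, we have $b_1\cdots b_d>p^{d-1}$.

Let $y\in C_a$. If $y\in p\zz^d$, then $y\in T_a$. Otherwise Claim~\ref{claim:thue} applies, and one of the two pairs $(s,v)$ that it provides has $\sigma(v)\le0$. By Lemma~\ref{lem:steer}, the set $T_a$ contains a descending pair for $y$.

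The two inequalities on the $b_i$ together force $b_i>1$, and so $a_i>p$, for every $i$. Therefore
\[
|T_a|\le\prod_i\left(\frac{3a_i}{p}+1\right)\le\frac{4^dV}{p^d}\le\frac{8^dV}{P^d}=O\left(V^{\frac{d-1}{2d-1}}\right).\qedhere
\]
\end{proof}

\subsection{Slender cells}

In a slender cell, the short vector given by Minkowski's theorem might be divisible by $p$, and would then be useless. We pass instead to a smaller modulus, for which every point has many descending pairs, and we keep only a random part of the gadget. This is wasteful, but slender cells have small enough volume that we can afford it.

Fix a slender cell $C_a$. If $w\ge16$, let $g$ be a prime in $(\sqrt w/4,\sqrt w/2]$. If $w<16$, let $g=1$. In both cases $\sqrt w/4<g\le w$. Put
\[
M=\frac{V}{(4g^2)^d},\qquad D=\max_{m\le L}\tau(m).
\]

\begin{lemma}\label{lem:pairs}
Every $y\in C_a$ has at least $gM/(16D)$ pairwise disjoint descending pairs in $G(g,B_a)$.
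\end{lemma}

\begin{proof}
We first check that each residue class modulo $g$ has at least $a_i/(4g^2)$ members of absolute value less than $a_i/(4g)$. It certainly has at least $a_i/(2g^2)-1$ such members. This is enough when $a_i\ge4g^2$, which always holds if $g$ is prime. In the remaining case we have $g=1$ and $a_i<4$, and the single member $0$ suffices. It follows that each class of $\zz^d$ modulo $g$ contains at least $M$ vectors $v$ with $|v_i|<a_i/(4g)$ for all $i$.

Next, we check that $M\ge2$. If $g=1$, then $M\ge L/4^d\ge2$. If $g$ is prime, then $4g^2\le w$, and so $M\ge L/w$. As the cell is slender, we have $w\le V^{1/d}<5L^{1-1/(2d)}$ and $L\ge10^{2d}$. Hence $L/w>2$.

Let $I=[g-1]$ if $g$ is prime, and $I=\{1\}$ if $g=1$, so that $|I|\ge g/2$. Consider the pairs $(s,v)$ with
\[
s\in I,\qquad v\in\zz^d\setminus\{0\},\qquad |v_i|<\frac{a_i}{4g}\ \text{ for all }i,\qquad y+sv\in g\zz^d.
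\]
For each $s\in I$, the last condition prescribes one class of $v$ modulo $g$. So there are at least $|I|(M-1)\ge gM/4$ such pairs. They are permuted by $(s,v)\mapsto(g-s,-v)$ when $g$ is prime, and by $(1,v)\mapsto(1,-v)$ when $g=1$. Hence at least $gM/8$ of them have $\sigma(v)\le0$. By Lemma~\ref{lem:steer}, each of these gives a descending pair $\{y+sv,\ y+(s+g)v\}$ in $G(g,B_a)$.

Finally, a given point $z$ arises from at most $D$ of the pairs $(s,v)$. Indeed, we must have $z-y=jv$ with $j\in\{s,s+g\}$. Then $j$ is a positive divisor of a fixed nonzero coordinate of $z-y$, which has absolute value less than $L$, and $j$ determines both $s$ and $v$. So selecting one descending pair rules out at most $2D$ of the pairs $(s,v)$, and a greedy selection proves the lemma.
\end{proof}

\begin{lemma}\label{lem:slender}
If $C_a$ is slender, then there is a set $T_a\subseteq G(g,B_a)$ that serves every point of $C_a$ and has $|T_a|=O(L^{\theta-1/48})$.
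\end{lemma}

\begin{proof}
Keep each point of $G(g,B_a)$ independently with probability
\[
\rho=\min\left\{1,\ \sqrt{\frac{16D\ln(4V)}{gM}}\right\}.
\]
If $\rho=1$, then every $y\in C_a$ is served, by Lemma~\ref{lem:pairs}. Otherwise, that lemma shows that a given $y$ fails to be served with probability at most
\[
(1-\rho^2)^{gM/(16D)}\le\frac1{4V}.
\]
So all $V$ points of $C_a$ are served with probability at least $3/4$. By Markov's inequality, the number of points kept is at most twice its mean with probability at least $1/2$. Let $T_a$ be an outcome for which both events occur.

As $g\le w$, we have $|G(g,B_a)|\le4^dV/g^d$. Using the definition of $M$, and then $g>\sqrt w/4$, we obtain
\[
|T_a|\le2\rho\cdot\frac{4^dV}{g^d}
=O\left(\sqrt{D\ln(4V)}\cdot\sqrt{V/g}\right)
=O\left(\sqrt{D\ln(4V)}\cdot V^{1/2}w^{-1/4}\right).
\]
We have two upper bounds on $V$, namely $V\le L^{d-1}w$ and $V<5^dL^{d-1/2}$. Their geometric mean gives $V=O(L^{d-3/4}w^{1/2})$, and so $V^{1/2}w^{-1/4}=O(L^{d/2-3/8})$. On the other hand,
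\[
\theta=\frac d2-\frac{d}{4d-2}\ge\frac d2-\frac13=\left(\frac d2-\frac38\right)+\frac1{24}.
\]
Since $D\ln(4V)=O(L^{1/24})$ by Result~\ref{res:divisor}, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first count the points of $T$ of level at most $n$. Every point of $B_a$ has level at least $\lfloor L/2\rfloor$, so only the cells with $L\le2n+1$ can contribute.

There are $O(1)$ small cells, and they contribute $O(1)$ points. By Lemma~\ref{lem:bulky}, the contribution of the bulky cells is at most a constant times
\[
\sum_{a:\ L\le2n+1}(a_1\cdots a_d)^{\theta/d}
=\Bigg(\sum_{j\ge0:\ 2^j\le2n+1}2^{j\theta/d}\Bigg)^{d}=O(n^{\theta}).
\]
At most $d(j+1)^{d-1}$ cells have $L=2^j$. So by Lemma~\ref{lem:slender}, the contribution of the slender cells is at most a constant times
\[
\sum_{j\ge0:\ 2^j\le2n+1}(j+1)^{d-1}\,2^{j(\theta-1/48)}=O(n^{\theta}).
\]
Every point of $S\cap[n]^d$ is obtained by permuting the coordinates of $\Phi(y)$, for some $y\in T$ with $\sigma(y)\le n-1$. This costs a factor of at most $d!$, and so $|S\cap[n]^d|=O(n^\theta)$.

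We now check the covering property. Let $x\in[n]^d\setminus S$. Both $S$ and $[n]^d$ are invariant under permuting coordinates, so we may assume that $x=\Phi(y)$, where $y\in\zz_{\ge0}^d\setminus T$ and $\sigma(y)\le n-1$. The cell containing $y$ is not small, since small cells are contained in $T$. By Lemma~\ref{lem:bulky} or Lemma~\ref{lem:slender}, the set $T$ contains a descending pair $z,z'$ for $y$. As $\sigma(z),\sigma(z')\le n-1$, the points $\Phi(z)$ and $\Phi(z')$ lie in $S\cap[n]^d$. They are distinct, and the line through them contains $x$.

Thus every point of $[n]^d\setminus S$ is covered. For $n\ge2$ it follows that $S\cap[n]^d$ has at least two points, so its own points are covered as well. Together with Claim~\ref{claim:lower}, this gives $t(n,d)=\Theta(n^\theta)$ and completes the proof. \qed

\section{Covering by rich lines}

In the plane, and for a fixed $n$, the freedom to reverse the direction $v$ takes care of the sides of the square. Only the four corners need a dyadic family of gadgets. This keeps the construction simple enough to track the dependence on $r$.

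\begin{proof}[Proof of Theorem~\ref{thm:rich}]
We begin with the upper bound. Translate the grid to $\{0,\dots,n-1\}^2$. By taking four reflected copies, it is enough to find a set $A$ of grid points that takes care of those $y$ with $y_1,y_2\le(n-1)/2$.

Let $a_0$ be the least power of two with $a_0\ge16r$. Put into $A$ all grid points whose two coordinates are less than $a_0$. There are at most $(32r)^2=O(n^{2/3}r^{4/3})$ of them, and each lies in a row containing at least $\min(n,a_0)\ge r$ points of $A$.

For each power of two $a$ with $a_0\le a\le n$, let $P=(a/(4r))^{2/3}>2$, and choose a prime $p=p_a\in(P/2,P]$. Put into $A$ all grid points of $G(p,[0,3a)^2)$. This adds at most $16a^2/p^2=O(a^{2/3}r^{4/3})$ points. Summing over $a$ gives $|A|=O(n^{2/3}r^{4/3})$.

Now consider a point $y$ as above whose larger coordinate, say $y_1$, lies in $[a,2a)$ for some power of two $a\ge a_0$. Then $a\le(n-1)/2$. Write $p=p_a$. If $y\in p\zz^2$, take $v=(1,0)$ and $s=0$. Otherwise apply Claim~\ref{claim:thue} with $b_1=b_2=\sqrt{2p}$, choosing the sign so that $v_2\ge0$. In either case, the $r$ points
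\[
y+(s+jp)v,\qquad 0\le j<r,
\]
lie in $p\zz^2$ and on a line through $y$. Each of their coordinates differs from the corresponding coordinate of $y$ by less than $rp\sqrt{2p}<a/2$. Their first coordinates are therefore positive, and their second coordinates are nonnegative because $v_2\ge0$. All their coordinates are less than $3a$, and at most $\frac34(n-1)$. So all $r$ points belong to $A$.

For the lower bound, let $A\subseteq[n]^2$ be a set of $t$ points with the required property. Call a line \emph{rich} if it contains at least $r$ points of $A$.

If $t<r^2$, then there are at most $2Kt/r$ rich lines, by Result~\ref{res:st}. Each contains at most $n$ grid points, so $t\ge rn/(2K)\ge n^{2/3}r^{4/3}/(2K)$.

Suppose then that $t\ge r^2$, so that there are at most $2Kt^2/r^3$ rich lines. There are at most $4h$ directions of height $h$, and at most $t/r$ rich lines in each direction. Split the rich lines according to whether their height exceeds $H=\sqrt t/r$. By Claim~\ref{claim:lower},
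\[
n^2\le\sum_{h\le H}4h\cdot\frac tr\cdot\frac{2n}{h}+\frac{2Kt^2}{r^3}\cdot\frac{2n}{H}
\le(8+4K)\,\frac{n\,t^{3/2}}{r^2}.
\]
Hence $t=\Omega(n^{2/3}r^{4/3})$.
\end{proof}

In dimension $d$, the same use of Claim~\ref{claim:thue} suggests a prime of order $(n/r)^{d/(2d-1)}$. For $d\ge3$, Result~\ref{res:st} is too weak to give a matching lower bound, and we leave the following open.

\begin{conj}
Fix $d\ge3$. Uniformly for $2\le r\le n$, the smallest set $A\subseteq[n]^d$ such that every point of $[n]^d$ lies on a line containing at least $r$ points of $A$ has size $\Theta\big(n^{\theta}r^{d^2/(2d-1)}\big)$.
\end{conj}

The case $r=2$ follows from Theorem~\ref{thm:main}, and the planar analogue is Theorem~\ref{thm:rich}.

\end{document}
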